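\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=33mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Mut}{Mut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\PBr}{PBr}
\DeclareMathOperator{\Auteq}{Auteq}
\DeclareMathOperator{\im}{Im}
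\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Level}{\mathsf{Level}_{\mathbb{C}}}
\newcommand{\Haff}{\mathcal{H}^{\mathsf{aff}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1}:}

\begin{document}

\title{Stability Conditions for $3$-fold Flops via Wall Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

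\begin{abstract}
Let $X\to\Spec R$ be a complete local $3$-fold flopping contraction with Gorenstein terminal singularities. Hirano and Wemyss proved that a component of the space of normalised stability conditions on complexes supported on the exceptional fibre is a regular cover of a complexified hyperplane complement, with Galois group given by mutation functors. We give a short proof of this theorem. Counting walls shows that having a heart obtained by mutation is a locally constant condition, and this identifies the component. Restricting to the punctured spectrum shows that the Galois group acts simply transitively on fibres.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(R,\m)$ is a complete local $\bC$-algebra of dimension three with a Gorenstein terminal singularity, and $f\colon X\to\Spec R$ is a flopping contraction with $n\geq1$ exceptional curves. The $3$-fold $X$ may have terminal singularities, and need not be $\mathbb{Q}$-factorial. We study stability conditions on
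\[
\cD=\{a\in\Db(\coh X)\mid a\text{ is supported on }f^{-1}(\m)\}.
\]

\subsection{Mutation Hearts}
Bridgeland \cite{B3} showed that for a Kleinian singularity, a component of the stability manifold covers the complement of an affine root arrangement. Toda \cite{T} proved the analogue for flops when $X$ and its general hyperplane section are smooth. The general case, due to Hirano and Wemyss \cite{HW2}, needs more hearts than flops and line bundles can provide.

These hearts come from algebra. The contraction $f$ determines an $R$-module $N$ such that $X$ is derived equivalent to $\End_R(N)$. Mutating summands of $N$ repeatedly gives a set of modules $\Mut N$, together with derived equivalences between their endomorphism rings. We call a composition of these equivalences and their inverses a \emph{chain}, and write $\Phi\colon L\rightsquigarrow M$. A \emph{mutation heart} in $\cD$ is the image of the finite length $\End_R(L)$-modules under a chain $L\rightsquigarrow N$. The chains $N\rightsquigarrow N$ give a subgroup $\PBr\cD$ of $\Auteq\cD$.

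\subsection{Main Result}
Write $\Stab_n^\circ\cD$ for the component of the space of normalised stability conditions containing those with the standard heart, and $\Haff$ for the infinite arrangement of \cite{IW2}. These, and the open chambers $\bN_L$, are defined in \S\ref{sec:arr} and \S\ref{sec:stab}. We prove the following, which is the main theorem \cite[1.3]{HW2} of Hirano and Wemyss.

\begin{thm}[\ref{component}, \ref{chambers}, \ref{covering}]\label{main}
With notation as above, the following hold.
\begin{enumerate}
\item $\Stab_n^\circ\cD$ is the set of normalised stability conditions whose heart is a mutation heart. In particular
\[
\Stab_n^\circ\cD=\bigcup_{\Phi\colon L\rightsquigarrow N}\overline{\Phi_*(\bN_L)},
\]
and the open chambers of non-isomorphic pairs $(\Phi,L)$ are disjoint.
\item The central charge map $\cZ\colon\Stab_n^\circ\cD\to\bC^n\setminus\Haff_\bC$ is a regular covering, and its Galois group is $\PBr\cD$.
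\end{enumerate}
\end{thm}

The same argument gives the covering theorem for the null category, see \S\ref{sec:null}.

\subsection{The Method}
There are three ingredients, each with a proof of a few lines.

First, every chain restricts to the identity on the punctured spectrum of $R$. It follows that chains act trivially on $K$-theory, and that a chain preserving the standard heart is the identity (\ref{rigid}, \ref{K}). This replaces the arrangement groupoid of \cite[\S4]{HW2}, and also the t-structure transfer, quiver moduli and Fourier--Mukai arguments of \cite[\S5.4]{HW2}.

Second, a central charge $x+\ii y$ can be replaced by the real vector $y-\varepsilon x$ (\ref{real}). This reduces the decomposition of the complexified complement, which occupies \cite[Appendix A]{HW2}, to the real one.

The third ingredient is the main point. It is proved by tilting at simple objects, each tilt removing one wall between the current chamber and $y-\varepsilon x$.

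\begin{prop}[\ref{descent}]
Let $(Z,\cP)$ be a stability condition on $\cD$ such that the charge of a skyscraper sheaf has positive imaginary part. If $\cP(0,2]$ or $\cP(-1,1]$ contains a mutation heart, then $\cP(0,1]$ is a mutation heart.
\end{prop}

Two applications of this show that the locus of mutation hearts is open and closed. Walls of all codimensions are handled at once, so no paths need to be put in general position, and the image of $\cZ$ needs no separate analysis.

The proof, in \S\S\ref{sec:mut}--\ref{sec:main}, uses the basic theory of tilting, mutation and stability conditions \cite{VdB,Ri,IW1,B1,B2}. It also uses the Iyama--Wemyss description of $\Haff$ (\ref{IW}), which \cite{HW2} likewise takes as input. As \cite{IW2} is a long preprint, Appendix~\ref{app} derives this description from published results. No result of \cite{HW2} is used.

\subsection{Related Work}
The closest later work is by Hara and Hirano \cite{HH}, who treat more general isolated Gorenstein $3$-fold singularities. They prove a covering theorem for the subspace of stability conditions with mutation hearts, using the order on tilting modules and descending paths. They also remove the geometry from the identity criterion \cite[1.4]{HW2}, by lifting to dg categories. For the comparison with the component $\Stab_n^\circ\cD$ they refer to \cite{HW2}. Enomoto \cite{E} and Fushimi \cite{F} compare stability conditions before and after reduction modulo an ideal of $R$, which we do not need.

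Several of our tools are borrowed. Gluing cells along simple tilts is due to Bridgeland \cite[\S5]{B2}, and Woolf \cite{Wo} observed that hearts in one component are related by finitely many tilts. Descent by wall crossing is the usual length induction for Coxeter groups. For flops, Shimpi \cite{S} uses mutation to classify all intermediate hearts, a much finer result than \ref{descent}. Comparing functors away from the singular point is a familiar device, as is the use of rank and determinant \cite{VdB,IW2}. Our contribution is the short route through these ideas, and in particular the local constancy argument in \ref{component}.

\section{Mutation via the Punctured Spectrum}\label{sec:mut}

This section fixes notation for mutation, then proves the two facts about mutation functors that are needed later. Modules are finitely generated right modules.

\subsection{Tilting and Mutation}\label{sec:setup}
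A reflexive $R$-module $L$ is \emph{modifying} if $\Lambda_L=\End_R(L)$ is maximal Cohen--Macaulay. Suppose that $L=L_0\oplus\dots\oplus L_n$ is basic, with each $L_j$ indecomposable. Write $P_j=\Hom_R(L,L_j)$ for the indecomposable projective $\Lambda_L$-modules, and $S_j$ for their one-dimensional simple tops. Let $\cB_L$ be the category of finite length $\Lambda_L$-modules, and $\cD_L\subset\Db(\fmod\Lambda_L)$ the complexes with cohomology in $\cB_L$.

By \cite[\S3]{VdB}, $\Pic X$ is free on the line bundles $\cL_1,\dots,\cL_n$ dual to the exceptional curves, and there is a tilting bundle $\mathcal{O}_X\oplus\mathcal{N}_1\oplus\dots\oplus\mathcal{N}_n$ with $\det\mathcal{N}_j\cong\cL_j^{-1}$. Its pushforward $N=R\oplus N_1\oplus\dots\oplus N_n$ is basic and modifying, and tilting identifies $\cD$ with $\cD_N$.

Put $L^c=\bigoplus_{j\neq i}L_j$. Take the kernel of the minimal right $\add(L^c)^*$-approximation of $L_i^*$, and let $L_i'$ be its dual. The \emph{mutation} of $L$ at $i$ is $\nu_iL=L_i'\oplus L^c$. By \cite[\S6, in particular 6.14]{IW1}, as $R$ is an isolated singularity, the following hold. The module $\nu_iL$ is again basic and modifying with $n+1$ summands, and $T=\Hom_R(L,\nu_iL)$ is a tilting $\Lambda_L$-module with endomorphism ring $\Lambda_{\nu_iL}$. Its new summand has a resolution
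\begin{equation}\label{exchange}
0\to P_i\to Q\to\Hom_R(L,L_i')\to0,\qquad Q\in\add\textstyle\bigoplus_{j\neq i}P_j.
\end{equation}
The \emph{mutation functor} is the equivalence
\[
\Phi_i=\RHom_{\Lambda_L}(T,-)\colon\Db(\fmod\Lambda_L)\to\Db(\fmod\Lambda_{\nu_iL}).
\]

Let $\Mut N$ contain one module from each isomorphism class of iterated mutations of $N$. For $L,M\in\Mut N$, a \emph{chain} $\Phi\colon L\rightsquigarrow M$ is a composition $\Db(\fmod\Lambda_L)\to\Db(\fmod\Lambda_M)$ of mutation functors between members of $\Mut N$, and their inverses. Chains are $R$-linear, so they take $\cD_L$ to $\cD_M$. They also preserve perfect complexes, and each is the derived tensor product with a complex of bimodules \cite{Ri}.

\begin{lem}\label{simples}
Write $P_j'$ and $S_j'$ for the projectives and simples of $\Lambda_{\nu_iL}$. Then $\Phi_iS_i\cong S_i'[-1]$, and for $j\neq i$ both $\Phi_iS_j$ and $\Phi_i^{-1}S_j'$ are modules.
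\end{lem}
\begin{proof}
For any complex $x$ we have $\RHom(P_k',\Phi_ix)=\RHom(P_k,x)$ when $k\neq i$, and \eqref{exchange} gives a triangle
\[
\RHom(P_i',\Phi_ix)\to\RHom(Q,x)\to\RHom(P_i,x)\to.
\]
For $x=S_i$ the middle term is zero and the last is $\bC$, which gives the first claim. For $x=S_j$ the last term is zero, and for $x=\Phi_i^{-1}S_j'$ the first term is zero. In both cases the middle term lies in degree zero, and hence so does the remaining term.
\end{proof}

\subsection{Restriction and Rigidity}
The scheme $U=\Spec R\setminus\{\m\}$ is regular of dimension two, so $L|_U$ is a vector bundle. Hence
\[
\rho_L=(-\otimes_{\Lambda_L}L)|_U\colon\fmod\Lambda_L\to\coh U
\]
is exact, being locally on $U$ a Morita equivalence, and it extends to bounded derived categories. It sends $P_j$ to $L_j|_U$. Restriction to $U$ is fully faithful on reflexive modules, so $\rho_L$ is fully faithful on $\proj\Lambda_L$.

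\begin{lem}\label{restrict}
For every chain $\Phi\colon L\rightsquigarrow M$ there is an isomorphism $\rho_M\circ\Phi\cong\rho_L$.
\end{lem}
\begin{proof}
It is enough to treat $\Phi=-\otimes^{\mathbf{L}}_{\Lambda_L}\Hom_R(M,L)$, the inverse of a mutation functor. The evaluation map $\Hom_R(M,L)\otimes_{\Lambda_M}M\to L$ is $\Lambda_L$-linear, and it is an isomorphism over $U$, where $M$ is locally free.
\end{proof}

\begin{thm}\label{rigid}
If a chain $\Phi\colon L\rightsquigarrow M$ satisfies $\Phi(\cB_L)=\cB_M$, then $L=M$ and $\Phi\cong\Id$.
\end{thm}
\begin{proof}
The perfect complex $B=\Phi(\Lambda_L)$ satisfies $\Hom(B,S[k])=0$ for all simple $\Lambda_M$-modules $S$ and all $k\neq0$. Its minimal projective model therefore lies in degree zero. As $B$ is basic with $n+1$ summands, $B\cong\Lambda_M$. By \ref{restrict} we get $L|_U\cong M|_U$, so $L=M$.

Now $\Phi$ preserves $\proj\Lambda_L$, where $\rho_L$ is fully faithful. Thus $\rho_L\circ\Phi\cong\rho_L$ lifts to a natural isomorphism $\Phi\cong\Id$ on $\proj\Lambda_L$. By naturality, $B\cong\Lambda_L$ as bimodules. But $B$ is the only cohomology of the bimodule complex defining $\Phi$, so $\Phi\cong\Id$.
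\end{proof}

\section{Hyperplane Arrangements via Rank and Determinant}\label{sec:arr}

In this section we place all the Grothendieck groups in a single lattice, and describe the complexified arrangement there.

\subsection{The Real Arrangement}
The complement of $U\cong f^{-1}(U)$ in the normal scheme $X$ has codimension two, so
\[
\cK=\bZ\oplus\Pic X
\]
is a subgroup of $\bZ\oplus\Pic U$. Write $\rk$ for the first coordinate. For a reflexive module $M$, set $[M]=(\rk M,\det M|_U)$.

\begin{lem}\label{K}
For each $L\in\Mut N$, the assignment $[P_j]\mapsto[L_j]$ is an isomorphism $K_0(\proj\Lambda_L)\to\cK$. Under these isomorphisms every chain acts as the identity.
\end{lem}
\begin{proof}
The map to $\bZ\oplus\Pic U$ is $(\rk,\det)\circ\rho_L$, which commutes with chains by \ref{restrict}. So we may take $L=N$, where $[R]=(1,0)$ and the $[N_j]=(\rk N_j,-\cL_j)$ form a basis of $\cK$.
\end{proof}

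The Euler pairing now identifies $K_0(\cD_L)$ with the dual of $\cK$, compatibly with chains, and the $[S_j]$ form the basis dual to the $[L_j]$. A central charge $Z$ is thus the same as the vector $\sum_jZ(S_j)[L_j]\in\cK_\bC$, which we also call $Z$. The form $\rk=\sum_j(\rk L_j)[S_j]$ is the class of a skyscraper sheaf.

\begin{dfn}
For $L\in\Mut N$, let $C_L=\sum_j\bR_{>0}[L_j]$, an open cone in the half-space $\cK^+=\{v\in\cK_\bR\mid\rk v>0\}$. A \emph{wall} is a hyperplane of $\cK_\bR$ spanned by a facet of some $C_L$, and $\cW$ is the set of walls. The arrangement $\Haff$ is the intersection of $\cW$ with $\{\rk=1\}$. Its complexification $\Haff_\bC$ is the intersection of $\bigcup_{W\in\cW}W_\bC$ with
\[
\Level=\{z\in\cK_\bC\mid\rk z=\ii\}\cong\bC^n.
\]
\end{dfn}

By \ref{K}, $C_L$ is the image of the positive cone under any chain $L\rightsquigarrow N$, so this is the arrangement of \cite[\S3]{HW2}. The following is proved in Appendix~\ref{app}, where $\cW$ is also identified with the restriction of an affine root arrangement.

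\begin{thm}[Iyama--Wemyss \cite{IW2}]\label{IW}
The arrangement $\cW$ is locally finite in $\cK^+$, and $L\mapsto C_L$ is a bijection from $\Mut N$ to its chambers in $\cK^+$. The chamber adjacent to $C_L$ across the wall $\ker[S_i]$ is $C_{\nu_iL}$. In particular $\nu_i\nu_iL\cong L$.
\end{thm}

\subsection{The Complexified Arrangement}
Let $\bH=\{w\in\bC\mid\im w>0\}\cup\bR_{<0}$, so that $\bC=\bH\sqcup\{0\}\sqcup-\bH$. For $L\in\Mut N$ consider the convex set
\[
\bE_L=\Big\{\sum_jz_j[L_j]\in\Level\;\Big|\;\text{all }z_j\in\bH\Big\}.
\]

\begin{lem}\label{real}
Let $z\in\cK_\bC$ with $\im\rk z>0$. There exists $v\in\cK^+$ such that, for every real linear form $\alpha$ whose kernel is a wall,
\[
\alpha(z)\in\bH\iff\alpha(v)>0.
\]
\end{lem}
\begin{proof}
Write $z=x+\ii y$, so $y\in\cK^+$. Choose a ball in $\cK^+$ around $y$ that meets only walls through $y$, and $\varepsilon>0$ such that $v=y-\varepsilon x$ lies in it. If $\alpha(y)\neq0$ then $\alpha(v)$ and $\alpha(y)$ have the same sign. If $\alpha(y)=0$ then $\alpha(z)=\alpha(x)$ and $\alpha(v)=-\varepsilon\alpha(x)$.
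\end{proof}

\begin{cor}\label{cells}
$\Level\setminus\Haff_\bC$ is the disjoint union of the $\bE_L$, for $L\in\Mut N$.
\end{cor}
\begin{proof}
Given $z\in\Level$, take $v$ as in \ref{real}. Using both $\alpha$ and $-\alpha$, we see that $z\in\Haff_\bC$ if and only if $v$ lies on a wall. Using $\alpha=[S_j]$, we see that $z\in\bE_L$ if and only if $v\in C_L$. Now apply \ref{IW}.
\end{proof}

\section{Stability Conditions and Iterated Tilting}\label{sec:stab}

After recalling some generalities, we prove a criterion for the heart of a stability condition to be a mutation heart.

\subsection{Generalities}
Let $\Stab\cD$ be the space of locally finite stability conditions $\sigma=(Z,\cP)$, and $\cZ\colon\Stab\cD\to\cK_\bC$ the map $\sigma\mapsto Z$. The heart of $\sigma$ is $\cP(0,1]$, and $\phi_\sigma^\pm(E)$ are the extreme phases of $E\neq0$. All hearts are hearts of bounded t-structures, so an inclusion between two of them is an equality. We use the following results of Bridgeland.
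\begin{enumerate}
\item[(S1)] \cite[\S6]{B1} Given $\sigma$ and $\varepsilon>0$, every $\tau$ near $\sigma$ satisfies $|\phi^\pm_\sigma(E)-\phi^\pm_\tau(E)|<\varepsilon$ for all $E\neq0$.
\item[(S2)] \cite[1.2]{B1} On each component of $\Stab\cD$, the map $\cZ$ is a local homeomorphism to a linear subspace of $\cK_\bC$.
\item[(S3)] \cite[5.2]{B2} If $\cB$ is a finite length heart with simples $E_0,\dots,E_n$, then $\sigma\mapsto(Z(E_j))_j$ is a homeomorphism from the stability conditions with heart $\cB$ to $\bH^{n+1}$.
\end{enumerate}

A stability condition is \emph{normalised} if $\rk Z=\ii$. These form a subspace $\Stab_n\cD$, and $\Stab_n\cB$ denotes those with heart $\cB$. Let $\Stab_n^\circ\cD$ be the component of $\Stab_n\cD$ containing $\Stab_n\cB_N$. Let $\bN_L\subset\Stab_n\cB_L\subset\Stab_n\cD_L$ be the subset where $\im Z(S_j)>0$ for all $j$.

The following is standard in Happel--Reiten--Smal\o{} tilting \cite{HRS}.

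\begin{lem}\label{dichotomy}
If a heart $\cB$ is contained in $\cP(k-1,k+1]$ for some $k\in\bZ$, then each simple object $E$ of $\cB$ lies in $\cP(k-1,k]$ or in $\cP(k,k+1]$.
\end{lem}
\begin{proof}
The t-structure of $\cB$ satisfies $\cD^{\leq-1}\subseteq\cP(>k)$ and $\cD^{\geq1}\subseteq\cP(\leq k)$. Taking orthogonals, $\cP(\leq k)\subseteq\cD^{\geq0}$ and $\cP(>k)\subseteq\cD^{\leq0}$. Consider the triangle $a\to E\to b$ with $a\in\cP(k,k+1]$ and $b\in\cP(k-1,k]$. Then $a\in\cD^{\leq0}$ and $b\in\cD^{\geq0}$, and the long exact sequence of cohomology puts both in $\cB$. Since $E$ is simple, one of them is zero.
\end{proof}

\subsection{Descent by Wall Counting}
A \emph{mutation heart of type $L$} is a heart $\cB=\Phi(\cB_L)$, where $\Phi\colon L\rightsquigarrow N$ is a chain. By \ref{rigid}, $\cB$ determines $L$, and determines $\Phi$ up to isomorphism. Its simples $E_j=\Phi S_j$ have classes $[S_j]$ by \ref{K}, so by (S3)
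\begin{equation}\label{cell}
\cZ\colon\Stab_n\cB\xrightarrow{\ \sim\ }\bE_L.
\end{equation}
Since $\nu_i\nu_iL\cong L$, there are two one-step chains $\nu_iL\rightsquigarrow L$, namely a mutation functor and the inverse of one. Composing these with $\Phi$ gives mutation hearts $\cB_i^-$ and $\cB_i^+$ respectively, both of type $\nu_iL$. By \ref{simples},
\begin{equation}\label{tilts}
\text{the simples of $\cB_i^\pm$ are $E_i[\pm1]$, together with $n$ objects of $\cB$.}
\end{equation}
The moves $\cB\mapsto\cB_i^-$ and $\cB\mapsto\cB_i^+$ are mutually inverse, and by the definition of a chain they link any two mutation hearts.

\begin{prop}\label{descent}
Let $(Z,\cP)\in\Stab\cD$ with $\im\rk Z>0$. If $\cP(0,2]$ or $\cP(-1,1]$ contains a mutation heart, then $\cP(0,1]$ is a mutation heart.
\end{prop}
\begin{proof}
Choose $v$ for $Z$ as in \ref{real}. Let $s(L)$ be the number of walls that have $v$ and $C_L$ strictly on opposite sides. It is finite, since each such wall meets a fixed compact segment in $\cK^+$.

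In the first case, choose a mutation heart $\cB\subseteq\cP(0,2]$ whose type $L$ minimises $s(L)$. Suppose that a simple $E_i$ of $\cB$ lies in $\cP(1,2]$. Then $\cB_i^-\subseteq\cP(0,2]$ by \eqref{tilts}. Also $Z(E_i)\in-\bH$, so $[S_i]$ is negative on $v$, whilst it is positive on $C_L$. By \ref{IW}, $\ker[S_i]$ is the only wall separating $C_L$ from $C_{\nu_iL}$, so $s(\nu_iL)=s(L)-1$. This contradicts minimality. By \ref{dichotomy}, all simples of $\cB$ therefore lie in $\cP(0,1]$, and so $\cB=\cP(0,1]$.

In the second case, a simple $E_i\in\cP(-1,0]$ again has $Z(E_i)\in-\bH$, and the same argument applies with $\cB_i^+$ in place of $\cB_i^-$.
\end{proof}

\begin{rem}
The hypothesis on $\rk Z$ is necessary, as the heart $\cB_N[1]$ shows. For the same reason mutation hearts do not exhaust the unnormalised component, which is closed under rotation.
\end{rem}

\section{Stability Conditions on \texorpdfstring{$\cD$}{D} and \texorpdfstring{$\cC$}{C}}\label{sec:main}

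We now prove \ref{main}, and then indicate the changes needed for the null category.

\subsection{The Component and its Chambers}

\begin{thm}\label{component}
$\Stab_n^\circ\cD$ is the disjoint union of the cells $\Stab_n\cB$, where $\cB$ runs over all mutation hearts. The map $\cZ\colon\Stab_n^\circ\cD\to\Level$ is a local homeomorphism.
\end{thm}
\begin{proof}
Write $\Sigma$ for the union of the cells.

\step{1} \emph{$\Sigma$ is open and closed in $\Stab_n\cD$.} Let $\sigma$ and $\tau=(Z,\cP)$ be normalised, with $|\phi_\sigma^\pm-\phi_\tau^\pm|<\frac14$. This condition is symmetric, so by (S1) it suffices to show that $\sigma\in\Sigma$ implies $\tau\in\Sigma$.

The heart of $\sigma$ is a mutation heart contained in $\cP(-\frac14,\frac74]$. Rotate $\tau$ to the stability condition with charge $e^{\ii\pi/4}Z$ and heart $\cP(-\frac14,\frac34]$. Since $\im(e^{\ii\pi/4}\,\ii)>0$, the first case of \ref{descent} shows that $\cP(-\frac14,\frac34]$ is a mutation heart. It is contained in $\cP(-1,1]$, so the second case, applied to $\tau$ itself, gives $\tau\in\Sigma$.

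\step{2} \emph{$\cZ\colon\Sigma\to\Level$ is a local homeomorphism.} By (S3), the stability conditions with a given mutation heart form a connected set whose charges span $\cK_\bC$. So the subspace in (S2) is all of $\cK_\bC$. Restrict to the preimage of $\Level$ and use Step 1.

\step{3} \emph{$\Sigma$ is connected.} Each cell is connected by \eqref{cell}, so it suffices to show that $\Stab_n\cB$ meets the closure of $\Stab_n\cB_i^-$. Let $\cB$ have type $L$, and choose a point $\sigma$ of its cell at which $E_i$ has phase $1$ and the other simples have phase in $(0,1)$. The imaginary part of $\cZ(\sigma)$ lies on the common facet of $C_L$ and $C_{\nu_iL}$. By Step 2 there are normalised $\tau=(Z,\cP)$ arbitrarily near $\sigma$ with $\im Z\in C_{\nu_iL}$, and by (S1) we may assume that $\cB\subseteq\cP(0,2]$.

Since $\im Z(E_i)<0$, Lemma~\ref{dichotomy} gives $E_i\in\cP(1,2]$, and so $\cB_i^-\subseteq\cP(0,2]$ by \eqref{tilts}. All simples of $\cB_i^-$ have $\im Z>0$, so by \ref{dichotomy} again they lie in $\cP(0,1]$. Hence $\tau\in\Stab_n\cB_i^-$.
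\end{proof}

\begin{cor}\label{chambers}
The sets $\Phi_*(\bN_L)$, for chains $\Phi\colon L\rightsquigarrow N$, are open in $\Stab_n^\circ\cD$, and their closures cover it. Two of them, $\Phi_*(\bN_L)$ and $\Psi_*(\bN_M)$, meet if and only if $L=M$ and $\Phi\cong\Psi$.
\end{cor}
\begin{proof}
The set $\Phi_*(\bN_L)$ is defined by the condition that every $\Phi S_j$ lies in $\cP(0,1)$, which is open by (S1). Under \eqref{cell} it corresponds to the interior of the convex set $\bE_L$, so it is dense in its cell, and \ref{component} applies. If two chambers meet then their hearts agree, and we apply \ref{rigid} to $\Psi^{-1}\Phi$.
\end{proof}

\subsection{The Covering Map}

\begin{thm}\label{covering}
$\cZ\colon\Stab_n^\circ\cD\to\Level\setminus\Haff_\bC$ is a regular covering, and its Galois group is $\PBr\cD$.
\end{thm}
\begin{proof}
By \ref{component}, \ref{cells} and \eqref{cell}, the image of $\cZ$ is $\Level\setminus\Haff_\bC$, and the fibre over a point of $\bE_L$ is in bijection with the mutation hearts of type $L$. The group $\PBr\cD$ acts by homeomorphisms, which preserve central charges by \ref{K}. It is transitive on each fibre, since $\Psi\Phi^{-1}$ takes $\Phi(\cB_L)$ to $\Psi(\cB_L)$. It acts freely, since if $G$ fixes $\Phi(\cB_L)$ then $\Phi^{-1}G\Phi\cong\Id$ by \ref{rigid}.

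Let $V$ be an open set that $\cZ$ maps homeomorphically onto an open set. By transitivity, $\cZ^{-1}(\cZ(V))$ is the union of the translates of $V$. These are disjoint, since the action is free and $\cZ|_V$ is injective. So $\cZ$ is a covering. Its total space is connected, so a group of deck transformations that is transitive on fibres is the full Galois group, and the covering is regular.
\end{proof}

\subsection{The Null Category}\label{sec:null}
Let $\Mut_0N$ be the set of modules reached from $N$ without mutating $L_0=R$, and in this subsection use only chains of such mutations. These fix $P_0$. Let $\cA_L\subset\cB_L$ consist of the modules with no composition factor $S_0$. The complexes with cohomology in $\cA_N$ form the null category $\cC=\{a\mid\mathbf{R}f_*a=0\}$. Its central charges lie in $\Theta_\bC$, where $\Theta=\cK/\bZ[R]$, and the walls through $[R]$ give a finite arrangement $\cH$ in $\Theta_\bR$. Define $\Stab^\circ\cC$ and $\PBr\cC$ as before, with no normalisation.

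\begin{thm}
$\Stab^\circ\cC$ consists of the stability conditions whose heart is $\Phi(\cA_L)$ for some chain $\Phi\colon L\rightsquigarrow N$, and $\cZ\colon\Stab^\circ\cC\to\Theta_\bC\setminus\cH_\bC$ is a regular covering with Galois group $\PBr\cC$.
\end{thm}
\begin{proof}
The chambers of $\cH$ correspond to the chambers of $\cW$ with $[R]$ in their closure, and these are linked by crossing walls through $[R]$. So \ref{IW} holds for $\Mut_0N$ and $\cH$.

Next, suppose that $\Phi(\cA_L)=\cA_M$, and let $x\in\cB_L$. As $\Phi$ fixes $P_0$, the module $H^k=H^k(\Phi x)$ lies in $\cA_M$ for $k\neq0$, so $\Phi^{-1}H^k$ is a module. A top cohomology in degree $k>0$ would give a non-zero map $x\to\Phi^{-1}H^k[-k]$, and a bottom cohomology in degree $k<0$ a non-zero map $\Phi^{-1}H^k[-k]\to x$. Both are negative extensions between modules. Hence $\Phi(\cB_L)=\cB_M$, and \ref{rigid} applies.

The proofs from \ref{real} to \ref{covering} now apply with every condition on $\rk$ deleted.
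\end{proof}

That this last covering is universal is the separate faithfulness theorem of \cite{HW1}, as explained in \cite[6.9]{HW2}. We do not reprove it.

\appendix
\section{The Real Chamber Structure}\label{app}

This appendix proves \ref{IW}, using only \S\ref{sec:mut} and \ref{K} from the main text. The strategy of slicing to a preprojective algebra is that of \cite{We,IW2}, see also \cite{vG}. Here it is shortened by working with two-term complexes.

\subsection{Preliminary Results}
We quote the following.
\begin{enumerate}
\item[(A1)] \cite[1.12]{We} The basic maximal modifying $R$-modules with a summand $R$ are the modules attached, as in \S\ref{sec:setup}, to the minimal models of $\Spec R$. As $R$ is terminal, minimal models are flopping contractions.
\item[(A2)] \cite[4.17, 4.18]{IW1} $N$ is a summand of a basic maximal modifying module $\widetilde N$. Put $\Gamma=\End_R(\widetilde N)$. For every modifying $L$, the $\Gamma$-module $\Hom_R(\widetilde N,L)$ has projective dimension at most one and no self-extensions. The functor $\Hom_R(\widetilde N,-)$ is fully faithful on reflexive modules \cite[2.5]{IW1}.
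\item[(A3)] \cite{Re}, \cite[1.9]{We} For general $g\in\m$, the ring $R/g$ is a Kleinian singularity and $\Gamma/g\cong\End_{R/g}(\widetilde N/g)$.
\item[(A4)] \cite{A,RV} The endomorphism ring $\Pi$ of the sum of all indecomposable maximal Cohen--Macaulay $R/g$-modules is a completed preprojective algebra of affine type. The ranks of these modules are the coefficients of the null root $\delta$.
\item[(A5)] \cite{IR,BIRS}, see \cite[3.4]{KM}. Identify the basis of indecomposable projectives of $K_0(\proj\Pi)$ with the basis dual to the simple roots. For each $w$ in the affine Weyl group, there is a tilting $\Pi$-module of projective dimension at most one whose indecomposable summands have as classes the images of this basis under $w$.
\end{enumerate}
Recall also that the real root hyperplanes are locally finite in the half-space $\{\delta>0\}$, which is covered by the closed Weyl chambers. The relatively open faces of these chambers in $\{\delta>0\}$ are the non-empty sets obtained by prescribing the sign, in $\{+,0,-\}$, of every real root.

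Call a two-term complex $T$ of projectives \emph{rigid} if $\Hom(T,T[1])=0$. The next lemma is the open orbit argument of Dehy and Keller \cite{DK}.

\begin{lem}\label{index}
Over a module-finite $R$-algebra, two rigid complexes with the same class in $K_0$ are homotopy equivalent.
\end{lem}
\begin{proof}
After adding contractible summands, they have the form $d,d'\colon P\to Q$. Put $E=\End P\times\End Q$ and $H=\Hom(P,Q)$. Rigidity of $d$ says that the map $E\to H$, $(a,b)\mapsto bd-da$, is onto. So the orbit of $d$ in the affine space $H/\m H$, under the units of $E/\m E$, is Zariski open. The same holds for $d'$, so the two orbits coincide. Units lift, so we may assume that $d'-d\in\m H$.

By Nakayama's lemma $(a,b)\mapsto bd-d'a$ is also onto. Hence $d'-d=bd-d'a$ for some $(a,b)\in\m E$. Then $d'(1+a)=(1+b)d$, where $1+a$ and $1+b$ are invertible.
\end{proof}

\subsection{Proof of Theorem~\ref{IW}}
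By (A1), Lemma~\ref{K} applies to $\widetilde N$, so rank and determinant embed $K_0(\proj\Gamma)$ in $\bZ\oplus\Pic U$. The algebra $\Gamma/g$ is basic, so by (A3) and (A4) it is $e\Pi e$ for an idempotent $e$, and $\proj\Gamma/g$ is a full subcategory of $\proj\Pi$. The inclusions
\[
\cK\subseteq K_0(\proj\Gamma)\subseteq K_0(\proj\Pi)
\]
exhibit $\cK_\bR$ as the coordinate subspace on the vertices $N_j/gN_j$, and $\delta$ restricts to $\rk$. Let $\cW'$ consist of the intersections with $\cK_\bR$ of those real root hyperplanes that meet $\cK^+$ without containing it. It is locally finite in $\cK^+$.

\step{1} \emph{Each $C_L$ is a chamber of $\cW'$.} Let $T_j$ be a two-term projective resolution of $\Hom_R(\widetilde N,L_j)$. Its class is $[L_j]$, as $\rho_{\widetilde N}(T_j)\cong L_j|_U$. By (A2), $T=\bigoplus_jT_j$ is rigid and each $\End(T_j)\cong\End_R(L_j)$ is local. Regard $\overline T_j=T_j/g$ as a complex in $\proj\Pi$. The exact sequence of complexes
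\[
0\to\Hom^\bullet(T_j,T_k)\xrightarrow{\ g\ }\Hom^\bullet(T_j,T_k)\to\Hom^\bullet(\overline T_j,\overline T_k)\to0
\]
shows that $\overline T$ is rigid and that $\End(\overline T_j)=\End(T_j)/g$. So each $\overline T_j$ is indecomposable.

The class $[L]$ of $\overline T$ is integral with $\delta>0$, so it lies in a closed Weyl chamber. By (A5) it is the class of a direct sum of summands of the corresponding tilting module. By \ref{index} and Krull--Schmidt, each $\overline T_j$ is one of these summands. Thus $C_L$ is a relatively open face of a Weyl chamber. Being open in $\cK_\bR$, it is a chamber of $\cW'$.

\step{2} \emph{$C_L$ determines $L$.} If $C_L=C_M$, then the bases $\{[L_j]\}$ and $\{[M_j]\}$ of $\cK$ coincide, so $[L]=[M]$. By \ref{index} we get $\Hom_R(\widetilde N,L)\cong\Hom_R(\widetilde N,M)$, and so $L\cong M$.

\step{3} \emph{Every chamber arises.} By \eqref{exchange}, $[L_i']+[L_i]$ is in the span of the $[L_j]$ with $j\neq i$. So $C_{\nu_iL}$ is the chamber on the other side of the $i$th facet of $C_L$, and Step 2 then gives $\nu_i\nu_iL\cong L$. By local finiteness, any two chambers of $\cW'$ in $\cK^+$ are linked by finitely many wall crossings. Hence every chamber is some $C_L$, and $\cW=\cW'$.\qed

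\end{document}
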